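\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lb}{\bar{\lambda}}

\begin{document}
\title{Distributed Uplink Resource Allocation in Cognitive Radio Networks: The Memory Needed for Joint Access Point Selection and Power Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Joint Access point Selection and Power Allocation (JASPA) algorithm of Hong, Garcia and Barrera, each of $N$ users chooses among $W$ access points by sampling from its last $M$ best replies. Those authors proved convergence to an equilibrium with probability 1 when $M\ge N$, and observed in simulations that this condition appeared to be unnecessary. We prove that $M\ge\min\{N,W\}$ suffices, so the memory need not grow with the number of users. The proof applies to every finite potential game, and in that class it is optimal: convergence holds in all games with at most $W$ actions per player if and only if $M\ge W$. We then show that the memory condition cannot be dropped in the radio model itself. For every $M$ there is a network with $M^2+2$ access points in which, from a suitable initial association, no run of the algorithm converges. This holds on an open set of channel gains. Thus the memory that suffices for $W$ access points and arbitrarily many users lies between $\sqrt{W-1}$ and $W$.
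\end{abstract}

\section{Introduction}
\subsection{Motivation and Related Work}
Consider a cognitive radio network (CRN) in which $N$ cognitive users (CUs) transmit to $W$ access points (APs) on disjoint bands. Each CU selects one AP and divides its power among the channels of that AP. Hong, Garcia and Barrera \cite{HGB} modeled this problem as a non-cooperative game and proposed the JASPA algorithm for finding an equilibrium; see also \cite{HGBconf,HGBW}. In this algorithm all CUs act at the same time, and each draws its next AP at random from its $M$ latest best replies.

The main convergence result \cite[Theorem 2]{HGB} assumes $M\ge N$. The same assumption appears in the analysis of a downlink association algorithm by Hong and Garcia \cite{HG}. It gives the users enough time to move one by one. It is also inconvenient, since $N$ may be large and is usually unknown to a CU. The authors of \cite{HGB} describe the assumption as technical, and report that their simulations converge without it. This raises the question of how much memory is really needed, and in particular whether some constant is enough.

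Known results on learning in games do not answer this question. Convergence proofs for simultaneous play in potential games \cite{MS} commonly rely on inertia, that is, on a positive probability of repeating the current action \cite{Young04,MAS}. JASPA has no inertia: a CU must leave its AP once that AP has dropped out of its memory. Hart and Mas-Colell \cite{HM} reach pure equilibria with two periods of recall, but their players search at random among all actions. Jaggard, Lutz, Schapira and Wright \cite{JLSW} show that best reply dynamics can oscillate under some schedule. This does not exclude convergence with probability 1, and our counterexamples must work for every outcome of the sampling.

\subsection{Contributions and Organization of This Work}
We prove three results.
\begin{enumerate}
\item JASPA converges with probability 1 whenever $M\ge\min\{N,W\}$ (Theorem \ref{thmUpper}). The same holds for its sampling rule in every finite potential game.
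\item For potential games the bound $W$ is exact: memory $W-1$ fails in a game with at most $W$ actions per player (Theorem \ref{thmPotential}).
\item In the radio model, memory $M$ fails in a network with $M^2+2$ APs (Theorem \ref{thmRadio}). Hence no constant memory suffices.
\end{enumerate}
We do not determine the exact order of growth between $\sqrt W$ and $W$ in the radio model. Our counterexamples have a very large number of users, so they do not conflict with the simulations in \cite{HGB}.

Section \ref{secModel} describes the model and the algorithm. Section \ref{secUpper} proves convergence. Section \ref{secCriterion} develops a criterion for non-convergence, which is applied to potential games in Section \ref{secPotential} and to CRNs in Section \ref{secRadio}. Section \ref{secConclusion} concludes. Two propositions are proved in the appendices.

\section{Problem Formulation}\label{secModel}
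\subsection{Considered Network and Some Assumptions}
We use the model of \cite{HGB}.\\
{\bf A-1)} Every CU may use any AP, and uses one AP at a time.\\
{\bf A-2)} AP $w$ owns a finite set $\mathcal K_w$ of channels, and these sets are disjoint.\\
{\bf A-3)} The channels do not change with time, and interference is treated as noise.

\subsection{System Model}
Channel $k$ has noise power $n(k)>0$, and CU $i$ has power gain $g_i(k)\ge0$ on it. An association profile $\ba$ assigns an AP $\ba(i)$ to each CU $i$. The CU chooses powers $p_i(k)\ge0$ on the channels of that AP, with sum at most $\bar p_i$, and has $p_i(k)=0$ elsewhere. Put
\[
Y(k)=n(k)+\sum_j g_j(k)p_j(k),\qquad I_i(k)=Y(k)-g_i(k)p_i(k).
\]
Omitting a common constant factor, the rate of CU $i$ is $R_i=\sum_k\log(1+g_i(k)p_i(k)/I_i(k))$. With the other CUs fixed, the best rate available to it at AP $w$ is
\[
U_i(w)=\max\Big\{\sum_{k\in\mathcal K_w}\log\Big(1+\frac{g_i(k)x(k)}{I_i(k)}\Big):\ x\ge0,\ \sum_{k\in\mathcal K_w}x(k)\le\bar p_i\Big\}.
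\]
Let $\cE(\ba)$ be the set of power profiles $\bp$ with $R_i=U_i(\ba(i))$ for all $i$. Given $\bp\in\cE(\ba)$, CU $i$ is {\it satisfied} if $\ba(i)$ maximizes $U_i$. The pair $(\ba,\bp)$ is a {\it joint equilibrium profile} (JEP) if all CUs are satisfied.

\subsection{The JASPA Algorithm}
Starting from a profile $\ba^0$, the algorithm performs the following steps for $t=0,1,\dots$

1) {\bf Power Allocation}: An inner loop computes some $\bp^t\in\cE(\ba^t)$.

2) {\bf Best Reply}: A satisfied CU sets $\bb^t(i)=\ba^t(i)$. Any other CU lets $\bb^t(i)$ be a maximizer of $U_i$, with ties broken at random.

3) {\bf Sampling}: Independently of the others, each CU $i$ draws $\ba^{t+1}(i)$ uniformly from its memory $\bb^{t-M+1}(i),\dots,\bb^t(i)$.

As in \cite{HGB}, the memory is initially filled with the first reply. Accordingly we set $(\ba^s,\bp^s,\bb^s)=(\ba^0,\bp^0,\bb^0)$ for $s<0$. A {\it run} is any sequence that these steps can produce. All intervals of time are intervals of integers.

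We say that a run {\it converges} if, from some time on, $\ba^t$ is constant and $(\ba^t,\bp^t)$ is a JEP. The inner loop may select $\bp^t$ in any way that depends on the past. If the selection is a function $\bp^*(\ba^t)$, as in the notation of \cite{HGB}, then the pair $(\ba^t,\bp^t)$ in a convergent run is eventually constant.

Steps 2) and 3) make sense in any finite game, with $U_i(w)$ the payoff of action $w$ against the current actions of the other players. We call this process {\it best reply sampling}.

\section{Convergence of the JASPA Algorithm}\label{secUpper}
\subsection{The Potential Function}
Let $P(\bp;\ba)=\sum_k\log(Y(k)/n(k))$, and let $\bar P(\ba)$ be its maximum over the feasible powers. By \cite[Corollary 1]{HGB}, the maximizers are exactly the elements of $\cE(\ba)$. The following property is contained in the proof of \cite[Theorem 1]{HGB}.

\begin{lemma}\label{lemImprove}
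If CU $i$ is not satisfied at time $t$, then $\bar P(\bb^t(i),\ba^t_{-i})>\bar P(\ba^t)$.
\end{lemma}
\begin{IEEEproof}
The difference $P-R_i$ does not depend on the strategy of CU $i$. Moving this CU to $\bb^t(i)$ with its best powers therefore raises $P$ from $\bar P(\ba^t)$ by $U_i(\bb^t(i))-U_i(\ba^t(i))>0$.
\end{IEEEproof}

\subsection{Proof of Convergence}
As in \cite{Young93,HGB}, we exhibit a way to reach an equilibrium that the sampling follows with positive probability. The new step is to move many CUs at once, to the best combination of their recent replies. A CU that is then unsatisfied must name an AP that was not on its list.

\begin{proposition}\label{propRule}
Let $M\ge\min\{N,W\}$ and $\tau\ge0$. There is a rule which, at each time $t\ge\tau$, uses the history to select $\ba^{t+1}$ from the memories, and which has the following property for $t>\tau$. If all CUs are satisfied at time $t$, then $\ba^{t+1}=\ba^t$. Otherwise $\bar P(\ba^{t+1})>\bar P(\ba^t)$.
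\end{proposition}
\begin{IEEEproof}
{\bf Case 1): $M\ge W$.} Keep a list $\cQ_i^t$ for each CU, starting with $\cQ_i^\tau=(\bb^\tau(i))$. For $t\ge\tau$ select
\begin{equation}\label{eqGreedy}
\ba^{t+1}\in\arg\max\Big\{\bar P(\ba):\ \ba\in\prod_i\cQ_i^t\Big\}.
\end{equation}
For $t>\tau$, let $\cQ_i^t=(\bb^t(i))$ if CU $i$ is satisfied at time $t$. Otherwise obtain $\cQ_i^t$ by appending $\bb^t(i)$ to $\cQ_i^{t-1}$.

An appended reply is never already on the list. If it were, $(\bb^t(i),\ba^t_{-i})$ would belong to $\prod_j\cQ_j^{t-1}$, and Lemma \ref{lemImprove} would contradict the choice of $\ba^t$. Thus $\cQ_i^t$ consists of the latest replies of CU $i$, and its entries are distinct. It has at most $W\le M$ entries, so all of them are in the memory.

For $t>\tau$, the list $\cQ_i^t$ contains both $\ba^t(i)$ and $\bb^t(i)$. If some CU $i$ is unsatisfied, then $(\bb^t(i),\ba^t_{-i})$ is a candidate in \eqref{eqGreedy}, and $\bar P$ increases strictly. If all CUs are satisfied, then $\ba^t$ is the only candidate.

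{\bf Case 2): $M\ge N$.} This is the case treated in \cite{HGB}. We give a short argument that allows any selection in the inner loop. Select $\ba^{\tau+1}=\bb^\tau$, and give every CU the stamp $\tau$. At a time $t>\tau$, among the unsatisfied CUs, if there are any, move one with the oldest stamp to its reply. Leave all other CUs in place. Then give the stamp $t$ to the mover and to all satisfied CUs.

If CU $i$ now has stamp $s$, then $\ba^{t+1}(i)=\bb^s(i)$. At each of the times $s+1,\dots,t$, another CU with stamp at most $s$ was moved and received a stamp greater than $s$. These CUs are distinct, so $t-s\le N-1$, and $\bb^s(i)$ is in the memory. Lemma \ref{lemImprove} gives the required increase of $\bar P$.
\end{IEEEproof}

\begin{theorem}\label{thmUpper}
If $M\ge\min\{N,W\}$, then in every network and from every initial profile the JASPA algorithm converges to a JEP with probability 1.
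\end{theorem}
\begin{IEEEproof}
Fix $\tau$ and condition on the history $\mathcal H_\tau$ up to the computation of $\bb^\tau$. While the rule of Proposition \ref{propRule} is followed, there are at most $W^N$ times $t>\tau$ with an unsatisfied CU. Suppose $t\ge\tau+M$ and all CUs were satisfied throughout $[t-M+1,t]$. Then each memory holds only the current AP, and the sampling at time $t$ surely follows the rule. There are at most $M(W^N+1)$ other times $t\ge\tau$. At each of them the sampling follows the rule with conditional probability at least $M^{-N}$.

The rule is therefore followed forever with probability at least $\delta=M^{-NM(W^N+1)}$, and in that case the run converges. So the event $C$ of convergence satisfies $\Pr(C\mid\mathcal H_\tau)\ge\delta$ for all $\tau$. By L\'evy's zero--one law, these probabilities tend almost surely to the indicator of $C$. Hence $\Pr(C)=1$.
\end{IEEEproof}

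\begin{remark}\label{remGeneral}
The proof uses the game only through Lemma \ref{lemImprove}. It therefore applies to best reply sampling in every finite potential game with $N$ players and at most $W$ actions per player. It also applies when an unsatisfied player may record any strictly better reply.
\end{remark}

\begin{remark}
A CU contacts every AP in order to compute its reply. It can therefore set $M=W$ without knowing anything about the other CUs. The JASPA experiments in \cite{HGB} with $N=30$ and $M=10$ lie outside the theorem proved there. Theorem \ref{thmUpper} covers those with $W\le10$.
\end{remark}

\section{A Criterion for Non-Convergence}\label{secCriterion}
Both of our counterexamples contain a clock that never stops. A potential game has no cycle of individual improvements, so the clock must be driven by simultaneous moves. These come from large groups of players, called herds, that keep overcrowding the least used of $M+1$ actions. Given enough time, a herd could spread out and settle. The clock prevents this by sending each herd home at bounded intervals.

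\subsection{Labels}
Fix positive integers $D$ and $E$. For a finite set $\cL$ of {\it labels}, let $\cS$ be the family of nonempty subsets of $\cL$ with at most $DE$ elements. Consider a sequence of nonempty sets $\Lambda_t\subseteq\cL$ with $|\Lambda_t|\le E$. We say that $S\in\cS$ is
\begin{itemize}
\item {\it idle} at time $t$ if $\Lambda_s\cap S=\emptyset$ for all $s\in[t-D,t-1]$;
\item {\it full} at time $t$ if $\Lambda_s\subseteq S$ for all $s\in[t-D,t-1]$.
\end{itemize}
Given a map $\nu:\cS\to\cL$, call the time $t$ {\it regular} if every label in $\Lambda_t$ equals $\nu(S)$ for some $S$ that is not idle at time $t$.

\begin{proposition}\label{propLabels}
For all $D$ and $E$ there exist $\cL$, $\nu$ and an integer $L$ with the following property. For every sequence $(\Lambda_t)$ as above and every interval $J$ of $L$ regular times, each $S\in\cS$ is idle at some time in $J$.
\end{proposition}

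The proof is in Appendix \ref{appLabels}. Our labels extend the ``sting and antistings'' labels of Alon {\it et al.} \cite{Alon} from one generation to $L$ generations. We will attach players to each small set $S$ of labels, an idea borrowed from collusion-secure fingerprinting \cite{BS}. As under the marking assumption there, an action is forced when all $M$ stored replies agree.

Given $D$ and $E$, we fix such $\cL$, $\nu$ and $L$, an ordering of $\cS$, and a default label $c_0$. We put
\[
T=L+2D,\qquad \lb=(M+1)^T.
\]

\subsection{Herds}
A {\it herd} is a set of players, called members, together with a set $B$ of $M+1$ actions, called its {\it bank}, and distinct offsets $\theta_u\in(0,1]$ for $u\in B$. Each member has a {\it home} action, which may or may not lie in $B$. A member that plays $u\in B$ is a {\it visitor} of $u$ if $u$ is not its home. Let $\ell_u$ be the number of visitors of $u$, and let $\ell_u^{-j}$ be this number with member $j$ left out.

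The {\it level} of the herd is $\lambda=\min_{u\in B}\ell_u$. The {\it target} of member $j$ is the unique $u\in B$ that minimizes $\ell_u^{-j}+\theta_u$. The herd is {\it obedient} in a run if the reply of each member is always its home or its target. It is {\it rested} at time $t$ if all members are at home throughout $[t-M,t-1]$.

\begin{lemma}\label{lemHerd}
Let $\lambda_t$ be the level of an obedient herd at time $t$.
\begin{enumerate}
\item For every $t\ge1$ there is $u\in B$ such that at most $\sum_{s=t-M}^{t-1}(\lambda_s+1)$ members have target $u$ at some time in $[t-M,t-1]$.
\item If the herd is rested at time $t_0\ge1$, then $\lambda_t+1\le(M+1)^{t-t_0+1}$ for all $t\ge t_0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $u_s$ minimize $\ell_u+\theta_u$ at time $s$. It has $\lambda_s$ visitors. Since $|B|=M+1$, we can choose $u\in B$ different from $u_{t-M},\dots,u_{t-1}$. Suppose $u$ is the target of $j$ at a time $s\in[t-M,t-1]$. Then at that time
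\[
\ell_u^{-j}+\theta_u<\lambda_s+\theta_{u_s}<\ell_u+\theta_u .
\]
So $j$ is a visitor of $u$, and $\ell_u\le\lambda_s+1$. This proves 1).

Every visitor of $u$ at time $t$ had $u$ as its reply, and hence as its target, at some time in $[t-M,t-1]$. Therefore $\lambda_t+1\le(M+1)\max_{t-M\le s<t}(\lambda_s+1)$. Since $\lambda_s=0$ on $[t_0-M,t_0-1]$, part 2) follows by induction.
\end{IEEEproof}

\subsection{The Criterion}
\begin{proposition}\label{propCriterion}
Consider a run in which $\Lambda_t$ is a fixed function of $\ba^t$. Suppose each $S\in\cS$ has a collection of obedient herds whose members are at home at time $0$. Suppose also that the following hold for all $t>D$ and $S\in\cS$.\\
{\bf C-1)} If $S$ is idle at time $t$, then its herds are rested at time $t$.\\
{\bf C-2)} If $S$ is full at time $t$ and all its herds have level below $\lb$ throughout $[t-D,t-1]$, then $t$ is regular.\\
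Then $\ba^t$ is not eventually constant.
\end{proposition}
\begin{IEEEproof}
We show by induction that every $t>D$ is regular. The set $S=\bigcup_{s=t-D}^{t-1}\Lambda_s$ belongs to $\cS$ and is full at time $t$. We claim that its herds are rested at some time $t_0\ge1$ in $[t-T,t-D]$. If $t\le T$, take $t_0=1$. If $t>T$, then the interval $[t-D-L+1,t-D]$ consists of regular times, so Proposition \ref{propLabels} and C-1) give $t_0$. By Lemma \ref{lemHerd}, the levels of these herds satisfy $\lambda_s+1\le(M+1)^{t-t_0}\le\lb$ for $s\in[t-D,t-1]$. So $t$ is regular by C-2).

By Proposition \ref{propLabels}, every singleton $\{c\}$ is now idle at arbitrarily late times. Since $\Lambda_t$ is nonempty, it cannot be eventually constant.
\end{IEEEproof}

\section{Optimality of the Bound in Potential Games}\label{secPotential}
\begin{theorem}\label{thmPotential}
For every $M\ge1$ there are a finite game with a common payoff and at most $M+1$ actions per player, and an initial profile, such that no run of best reply sampling converges. Consequently, best reply sampling converges with probability 1, from every initial profile of every finite potential game with at most $W$ actions per player, if and only if $M\ge W$.
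\end{theorem}
\begin{IEEEproof}
The second statement follows from the first and Remark \ref{remGeneral}. For the first, take $W=M+1$, $D=3M$ and $E=1$.

{\bf Step 1): The game.} For each $S\in\cS$ introduce two players with actions $x_S,y_S\in\{0,1\}$, and one herd. The action set and the bank of the herd are $\{1,\dots,W\}$, and $\theta_u=u/W$. Each action is the home of $q=3M\lb$ members. Let $\Lambda=\{\nu(S)\}$ for the first $S$ with $y_S=1$, and let $\Lambda=\{c_0\}$ if there is no such $S$.

For the herd of $S$, let $h_S$ be the number of members at home, let $\mu_S=\min_u(\ell_u+\theta_u)$, and let $G_S=\mathbf 1\{\max_u\ell_u>\lb\}$. Put $\chi_S=\mathbf 1\{\Lambda\subseteq S\}$. The common payoff is
\[
\sum_{S\in\cS}\Big[C_2(1-y_S)(1-2G_S)+C_1\mathbf 1\{x_S=\chi_S\}+x_S\mu_S+\frac{h_S}{2W}\Big],
\]
where $C_1=qW+2$ and $C_2=|\cS|C_1+1$. Initially all members are at home and $x_S=y_S=0$.

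{\bf Step 2): The replies.} Since $C_2>|\cS|C_1$, the reply of player $y_S$ is $G_S$. Since $C_1>\mu_S$, the reply of player $x_S$ is $\chi_S$.

For a member, compare its home with any other action $u$. Playing $u$ loses $1/(2W)$ in the last term and cannot increase the first term. It raises $\mu_S$ only if $u$ is the target. So the herd is obedient, and the reply is the home if $x_S=0$.

Now let $x_S=1$ and $\lambda<\lb$. If the target differs from the home, then playing it leaves $G_S$ unchanged, because the target then has at most $\lb$ visitors. It raises $\mu_S$ by at least $1/W$, because the numbers $\ell_u^{-j}+\theta_u$ are distinct multiples of $1/W$. So in this case the reply is always the target.

{\bf Step 3): The criterion.} Let $t>D$. If $S$ is idle at time $t$, then $x_S=0$ on $[t-2M,t]$. Hence all its members are at home on $[t-M,t]$, and $y_S=0$ at time $t$. This gives C-1).

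Under the hypothesis of C-2), we have $x_S=1$ on $[t-2M,t]$. So the members reply with their targets on $[t-2M,t-1]$. By Lemma \ref{lemHerd}, at each time in $[t-M,t]$ some action $u$ is played by at most $M\lb$ members. At least $2M\lb$ members with home $u$ are then visitors of the other $M$ actions, so $G_S=1$. Hence $y_S=1$ at time $t$. It follows that $\Lambda_t=\{\nu(S')\}$ for some $S'$ with $y_{S'}=1$. By the previous paragraph $S'$ is not idle, so $t$ is regular. Proposition \ref{propCriterion} completes the proof.
\end{IEEEproof}

\section{Non-Convergence in Cognitive Radio Networks}\label{secRadio}
The payoff in Section \ref{secPotential} was chosen freely. In a CRN, users affect each other only by interference at a common AP. We show that the criterion can still be met with quadratically many APs.

\subsection{The Network}
Let $V=M^2+1$, $D=7M$ and $E=\binom V2$. The APs are a {\it hub} $0$ and the {\it outer} APs $1,\dots,V$. The letters $u,v$ denote outer APs.

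For each $S\in\cS$ and each set $B$ of $M+1$ outer APs, there is a herd of $S$ with bank $B$ and offsets $\theta_u=u/V$. It has $q$ members, all with home $0$. We say that $S$ {\it floods} $u$ if some herd of $S$ has at least $q/(M+1)$ members at $u$.

Every other CU has a {\it base} AP and an {\it exit} AP, listed in Table \ref{tableCUs}. We call the CUs of layers 1 to 5 {\it gates}. A {\it placement} $z$ assigns each display to its base or its exit. For $u<v$, let $c_{uv}(z)=\nu(S)$ for the first $S$ such that $z$ puts display $(S,u,v)$ at its exit, and let $c_{uv}(z)=c_0$ if there is no such $S$. Put
\[
\Lambda(z)=\{c_{uv}(z):u<v\}.
\]
In the table, $S$ ranges over $\cS$, $Z$ ranges over all $M$-tuples of placements, and $\Lambda(Z)$ is the union of $\Lambda(z)$ over the entries $z$ of $Z$.

\begin{table}[ht]
\caption{The gates and the detectors}\label{tableCUs}
\centering
\begin{tabular}{clccp{0.45\textwidth}}
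\hline
Layer & CU & Base & Exit & Triggered when\\
\hline
1 & switch $S$ & $1$ & $0$ & combiner $S$ is at AP $1$\\
2 & combiner $S$ & $0$ & $1$ & for some $Z$ with $\Lambda(Z)\subseteq S$, all $V$ readers $(Z,u)$ are at the hub\\
3 & reader $(Z,u)$ & $u$ & $0$ & for some entry $z$ of $Z$, all displays that $z$ puts at $u$ are at $u$\\
4 & display $(S,u,v)$, $u<v$ & $u$ & $v$ & collector $(S,u)$ is at $u$\\
5 & collector $(S,u)$ & $0$ & $u$ & some detector $(S,v)$ is at the hub\\
6 & detector $(S,u)$ & $u$ & $0$ & (see R-2) below)\\
\hline
\end{tabular}
\end{table}

A profile is {\it admissible} if every gate and detector is at its base or exit, and every member is at the hub or in its bank. The next proposition says that water-filling produces the intended replies. Its proof is in Appendix \ref{appGains}.

\begin{proposition}\label{propGains}
There exist $q$, channel sets, noise powers, power budgets, and a nonempty open set of positive gains for which the following hold at every admissible $\ba$ and every $\bp\in\cE(\ba)$.\\
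{\bf R-1)} The reply of a gate is its exit if it is triggered, and its base otherwise.\\
{\bf R-2)} The reply of detector $(S,u)$ is its base or its exit. It is the base if no member of a herd of $S$ is at $u$. It is the exit if $S$ floods $u$.\\
{\bf R-3)} The reply of a member of a herd of $S$ is the hub or its target. It is the hub if switch $S$ is at its base. It is the target if switch $S$ is at its exit and the level of the herd is below $\lb$.
\end{proposition}

\subsection{Proof of Non-Convergence}
\begin{theorem}\label{thmRadio}
For every $M\ge1$ there are a network with $M^2+2$ APs and an initial profile such that, in every run of JASPA with memory $M$, the association changes infinitely often. This holds for all gains in a nonempty open set.
\end{theorem}
\begin{IEEEproof}
Use the network of Proposition \ref{propGains}. Start with all members at the hub and all other CUs at their bases. By R-1)--R-3), every profile of the run is admissible and every herd is obedient. Let $z^t$ be the placement of the displays at time $t$, and let $\Lambda_t=\Lambda(z^t)$. We verify C-1) and C-2).

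{\bf Step 1): The combiners.} Let $r\ge1$. We claim:
\begin{itemize}
\item[(a)] if $\Lambda_s\subseteq S$ for all $s\in[r-M,r-1]$, then combiner $S$ is triggered at time $r$;
\item[(b)] if combiner $S$ is triggered at time $r$, then $\Lambda_s\cap S\ne\emptyset$ for some $s\in[r-M,r-1]$.
\end{itemize}
For (a), take $Z=(z^{r-M},\dots,z^{r-1})$. Every reader $(Z,u)$ was triggered at each of these $M$ times, so it is at the hub at time $r$.

For (b), let $Z$ be a tuple that triggers the combiner. Each reader $(Z,u)$ is at the hub, so it was triggered at some time $s\in[r-M,r-1]$ by some entry $z$ of $Z$. There are at most $M^2<V$ pairs $(s,z)$. Hence two APs $u<v$ have the same pair. The placement $z$ puts each display $(S',u,v)$ at $u$ or at $v$, and in either case that display is at the same AP at time $s$. Therefore $c_{uv}(z^s)=c_{uv}(z)\in S$.

{\bf Step 2): Idle sets.} Let $S$ be idle at time $t>D$. By (b), combiner $S$ is not triggered on $[t-6M,t]$. It is therefore at its base on $[t-5M,t]$, and switch $S$ is at its base on $[t-4M,t]$. The members of the herds of $S$ are then at the hub on $[t-3M,t]$, which gives C-1). Continuing, the detectors of $S$ are at their bases on $[t-2M,t]$, and its collectors are at their bases on $[t-M,t]$. So all displays of $S$ are at their bases at time $t$.

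{\bf Step 3): Full sets.} Assume the hypothesis of C-2). By (a), combiner $S$ is triggered on $[t-6M,t]$. It is therefore at its exit on $[t-5M,t]$, and switch $S$ is at its exit on $[t-4M,t]$. By R-3), all members of the herds of $S$ are in their banks on $[t-3M,t]$.

At each of these times, every bank contains an AP flooded by $S$. Every set of $M+1$ outer APs is a bank, so at most $M$ outer APs are not flooded. Since $V>M^2$, during any $M$ consecutive times in $[t-3M,t]$ some outer AP is flooded throughout. By R-2), at each time in $[t-2M,t]$ some detector of $S$ is at the hub. Hence all collectors of $S$ are at their exits on $[t-M,t]$, and all displays of $S$ are at their exits at time $t$.

For every $u<v$ we thus have $c_{uv}(z^t)=\nu(S')$ for some $S'$ whose display $(S',u,v)$ is at its exit. By Step 2), $S'$ is not idle at time $t$. So $t$ is regular, and Proposition \ref{propCriterion} applies.
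\end{IEEEproof}

Let $M^*(N,W)$ be the least integer such that, for every $M\ge M^*(N,W)$, JASPA converges with probability 1 from every initial profile of every network with at most $N$ CUs and at most $W$ APs.

\begin{corollary}\label{corThreshold}
For every $W$ and all sufficiently large $N$,
\[
\sqrt{W-1}\le M^*(N,W)\le W .
\]
Moreover, $M^*$ is bounded on a set of pairs $(N,W)$ if and only if $\min\{N,W\}$ is bounded on that set.
\end{corollary}
\begin{IEEEproof}
Theorem \ref{thmUpper} gives $M^*\le\min\{N,W\}$. Theorem \ref{thmRadio} gives $M^*(N,W)>M$ once $W\ge M^2+2$ and $N$ is large in terms of $M$. Both statements follow, since every positive integer $M<\sqrt{W-1}$ satisfies $M^2+2\le W$.
\end{IEEEproof}

\begin{remark}
Suppose the gains of the network above are drawn from a positive density, as under Rayleigh fading, and the initial association is uniformly random. Then JASPA fails to converge with positive probability.
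\end{remark}

\begin{remark}
If $\min\{N,W\}=2$, then $M^*(N,W)=2$. Indeed, with $M=1$, two identical CUs that start together at one of two identical single-channel APs switch together forever.
\end{remark}

\section{Conclusion}\label{secConclusion}
We have shown that JASPA converges with memory $\min\{N,W\}$, that the bound $W$ is exact for finite potential games, and that no constant memory suffices in the radio model. Several questions remain. The first is to close the gap between $\sqrt{W-1}$ and $W$ in Corollary \ref{corThreshold}. By Theorem \ref{thmPotential}, a better upper bound must use more than the existence of a potential. The second is to find how many CUs are needed to defeat memory $M$, since the number in our construction is a tower of exponentials. Finally, our results concern the algorithm with an inner loop, and they do not settle the convergence of the variant Si-JASPA of \cite{HGB}.

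\appendices
\section{Proof of Proposition \ref{propLabels}}\label{appLabels}
\begin{IEEEproof}
Put $F=DE$ and $R=(D+1)E$. Define
\[
d_0=D+1,\qquad d_{r+1}=d_r\,(d_rF^{d_r}+1),\qquad L=d_R .
\]
Let $\Omega$ be a set with $1+\sum_{j=1}^LF^j$ elements. A label is a tuple $c=(\sigma(c),A_1(c),\dots,A_L(c))$ with $\sigma(c)\in\Omega$, $A_j(c)\subseteq\Omega$ and $|A_j(c)|\le F^j$. We call $\sigma(c)$ its {\it sting}, and write $A_0(c)=\{\sigma(c)\}$. Define $\nu(S)$ by
\[
A_j(\nu(S))=\bigcup_{c\in S}A_{j-1}(c)\qquad(1\le j\le L),
\]
with a sting chosen outside these $L$ sets. The size of $\Omega$ permits this choice.

Let $J$ be an interval of $L$ regular times. A {\it node} is a pair $(t,c)$ with $c\in\Lambda_t$. For each node with $t\in J$, write $c=\nu(S)$ with $S$ not idle at time $t$. Choose as its {\it parent} a node $(s,c')$ with $s\in[t-D,t-1]$ and $c'\in S$. Then $A_{j-1}(c')\subseteq A_j(c)$ for $1\le j\le L$. Along a chain of parents within $J$, the sting of the $j$th ancestor of $(t,c)$ therefore lies in $A_j(c)$. Since $\sigma(c)\notin A_j(c)$ for $j\ge1$, the stings along such a chain are distinct.

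Suppose $S^*\in\cS$ is idle at no time in $J$. For $0\le r\le R$ put
\[
\Omega_r=\bigcup_{c\in S^*}\ \bigcup_{0\le j<d_r}A_j(c).
\]
These sets increase with $r$, and $|\Omega_r|\le d_rF^{d_r}$.

Let $J'\subseteq J$ be an interval of $d_r$ times that ends at $t$. Some node with time in $[t-D,t-1]$ has its label in $S^*$. Let $\Pi(J')$ consist of this node and its ancestors with times in $J'$. The stings on $\Pi(J')$ are distinct and lie in $\Omega_r$. A parent precedes its child by at most $D$, so any $D+1$ consecutive times of $J'$ contain a node of $\Pi(J')$.

We choose nested intervals $J=J_R\supseteq\dots\supseteq J_0$ with $|J_r|=d_r$. Given $J_{r+1}$, split it into $d_rF^{d_r}+1$ intervals of $d_r$ times. At most $d_rF^{d_r}$ nodes of $\Pi(J_{r+1})$ have a sting in $\Omega_r$. Let $J_r$ be one of these intervals that contains no such node.

For each $r$, the chain $\Pi(J_r)$ has a node with time in $J_0$. Its sting lies in $\Omega_r$, and for $r\ge1$ it lies outside $\Omega_{r-1}$. This gives $R+1$ distinct nodes with times in $J_0$. But there are at most $(D+1)E=R$ such nodes, a contradiction.
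\end{IEEEproof}

\section{Proof of Proposition \ref{propGains}}\label{appGains}
\begin{IEEEproof}
All power budgets are $1$. Unless stated otherwise, noise powers are $1$ and gains are $0$. We show that {\it every} maximizer of $U_i$ obeys R-1)--R-3), and perturb the gains in the last step.

Let $\bp\in\cE(\ba)$. A CU with a positive gain at its AP spends its whole budget on channels with positive gain. If CU $j$ uses channel $k'$, and $k$ is a channel of the same AP with $g_j(k)>0$, then optimality gives the water-filling condition
\begin{equation}\label{eqWF}
Y(k)/g_j(k)\ge Y(k')/g_j(k').
\end{equation}

{\bf Step 1): Sensing channels.} The trigger of a gate in layer $m$ depends only on the set of CUs of layer $m+1$ that are at its base. Enlarging this set preserves the trigger. For each set $X$ of CUs of layer $m+1$ that does not trigger the gate, create a {\it sensing channel} at its base. Let $\kappa$ be the total number of these channels over all gates, plus $2$. This number does not depend on $q$. Define
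\[
\alpha_1=2e^{\kappa+3},\qquad
\beta_m=\kappa\log(1+2\kappa\alpha_{m-1}),\qquad
\alpha_m=e^{2\beta_m+2}-1\qquad(2\le m\le6).
\]
On the channel indexed by $X$, the gate has gain $\alpha_m$, and each CU of layer $m+1$ outside $X$ has gain $2\kappa\alpha_m$. Each detector has one sensing channel of its own at its base, with gain $\alpha_6$. Each CU of layer $m\ge2$ also has a private channel at its exit, with gain $e^{\beta_m+1}-1$. A CU of layer $m\ge2$ has no other positive gains, so it has positive gain on at most $\kappa$ channels.

Call a sensing channel $k$ of a CU $i$ in layer $m$ {\it free} if $I_i(k)=1$, and {\it blocked} if $Y(k)\ge2\alpha_m$. On a blocked channel $I_i(k)\ge\alpha_m$, so CU $i$ can obtain a rate of at most $\log2$ there.

If a gate is not triggered, then the channel indexed by the set of layer $m+1$ CUs at its base is free. If it is triggered, then for each of its sensing channels $k$ some CU $j$ with $g_j(k)=2\kappa\alpha_m$ is at the base. This CU puts power at least $1/\kappa$ on some channel $k'$, so $Y(k')/g_j(k')\ge1/\kappa$. By \eqref{eqWF}, channel $k$ is blocked.

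{\bf Step 2): Layers 2 to 6.} Consider a CU $i$ of layer $m\ge2$. Its blocked sensing channels and the sensing channels of layer $m-1$ can together give it a rate of at most $\beta_m$. Hence
\[
\beta_m+1\le U_i(\text{exit})\le2\beta_m+1 ,
\]
and $U_i(w)\le\beta_m$ at any AP other than its base and exit. At its base, $U_i\ge2\beta_m+2$ if one of its sensing channels is free, and $U_i\le\beta_m$ if all of them are blocked. This proves R-1) for layers 2 to 5, and the first sentence of R-2).

{\bf Step 3): The channels of the herds.} Let $H=\binom V{M+1}$ be the number of herds of each $S$. Put
\[
\Gamma=8(M+1)\alpha_6,\qquad \eta=\frac1{8H\Gamma},\qquad \gamma=\frac\Gamma q,\qquad \Theta=Hq\log(1+4\eta).
\]
Note that $\eta<0.01$. Choose $q$ so large that $\gamma\lb\le\eta$ and $\Theta>\kappa+2$. In particular $2\gamma\le\eta$.

A herd of $S$ has a {\it main channel} at each AP $u$ of its bank, with noise $1+\gamma\theta_u$. Its members have gain $\gamma$ on this channel, and gain $\gamma/2$ on the sensing channel of detector $(S,u)$. Each member also has its own {\it home channel} at the hub, with gain $(1+\eta)\gamma$. Switch $S$ has gain $4\eta Hq$ on each of the $Hq$ home channels of the herds of $S$. It also has a private channel at its base, with gain $e^{\Theta-\kappa-2}-1$. This completes the network.

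{\bf Step 4): The detectors.} If no member of a herd of $S$ is at $u$, then the channel of detector $(S,u)$ is free. Suppose instead that some herd of $S$ has $\ell\ge q/(M+1)$ members at $u$. Let $Y_1$ and $Y_2$ be the values of $Y$ on its main channel and on the detector's channel. Then $Y_1+2Y_2\ge\ell\gamma\ge8\alpha_6$. If one of these members uses the main channel, then $2Y_2\ge Y_1$ by \eqref{eqWF}. Otherwise $Y_2\ge\ell\gamma/2$. In both cases $Y_2\ge2\alpha_6$, so the detector's channel is blocked. With Step 2), this proves R-2).

{\bf Step 5): The switches.} For a switch $i$, every home channel of its herds has $1\le I_i(k)\le1+2\gamma$. Concavity gives $U_i(0)\le\Theta$, and uniform powers give
\[
U_i(0)\ge Hq\log\Big(1+\frac{4\eta}{1+2\gamma}\Big)\ge\Theta-8Hq\eta\gamma=\Theta-1 .
\]
If the switch is triggered, then $U_i(1)\le\Theta-\kappa-2+\kappa\log2<\Theta-1$. If it is not triggered, it can split its power equally between its private channel and a free sensing channel. This gives
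\[
U_i(1)\ge\Theta-\kappa-2-\log2+\log(1+\alpha_1/2)>\Theta .
\]
All other APs offer rate $0$. This proves R-1) for layer 1.

When the switch is at the hub, it water-fills over $Hq$ channels with equal gains. Its received powers on them have mean $4\eta$ and differ by at most $2\gamma\le\eta$. So each of them lies in $[3\eta,5\eta]$.

{\bf Step 6): The members.} For a member $j$ of a herd of $S$,
\begin{equation}\label{eqHome}
U_j(0)=\log\Big(1+\frac{(1+\eta)\gamma}{1+\rho}\Big),
\end{equation}
where $\rho=0$ if switch $S$ is at its base, and $\rho\in[3\eta,5\eta]$ if it is at the hub. In either case $U_j(0)>0.9\gamma$. Outer APs outside the bank offer rate $0$. For $u$ in the bank put $\xi_u=\gamma(\ell_u^{-j}+\theta_u)$, and define $Y_1,Y_2$ as in Step 4).

Suppose $\xi_u<1-\gamma$. Then $Y_1<2\le2Y_2$. By \eqref{eqWF}, the members of this herd at $u$ use only the main channel, so $I_j=1+\xi_u$ there. Even at full power, the marginal rate of $j$ on that channel exceeds $\gamma/2$, which bounds its marginal rate on the detector's channel. Thus
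\begin{equation}\label{eqBank}
U_j(u)=\log\Big(1+\frac{\gamma}{1+\xi_u}\Big).
\end{equation}

Suppose $\xi_u\ge1-\gamma$. If the other members of the herd at $u$ use only the main channel, then $I_j=1+\xi_u\ge2-\gamma$ on it. Otherwise \eqref{eqWF} gives $Y_1\ge2Y_2\ge2$, and again $I_j\ge2-\gamma$. Hence $U_j(u)\le\gamma/(2-\gamma)<U_j(0)$.

It follows that a maximizer of $U_j$ is either the hub or the bank AP with the smallest $\xi_u$, which is the target. If $\rho=0$, then \eqref{eqHome} exceeds \eqref{eqBank}, and the hub is the only maximizer. If $\rho\ge3\eta$ and $\lambda<\lb$, then the target has $\xi_u\le\gamma\lb\le\eta$. Since $(1+\eta)^2<1+3\eta$, the target is then the only maximizer. This proves R-3).

{\bf Step 7): Perturbation.} Suppose there is a sequence of nonnegative gain vectors tending to the one above, for each of which some reply violates R-1)--R-3). Pass to a subsequence along which the admissible profile $\ba$, the CU $i$ and its reply $w$ are constant, and the power profiles converge to some $\bp$. The rates and the functions $U_i$ are continuous in the gains and the powers. So in the unperturbed network $\bp\in\cE(\ba)$ and $w$ maximizes $U_i$. This contradicts the previous steps. The rules therefore hold for all nonnegative gains near the ones above, and these include a nonempty open set of positive gains.
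\end{IEEEproof}

\begin{thebibliography}{12}
\bibitem{HGB} M.~Hong, A.~Garcia, and J.~Barrera, ``Distributed uplink resource allocation in cognitive radio networks -- Part II: Equilibria and algorithms for joint access point selection and power allocation,'' arXiv:1102.1965, 2011.

\bibitem{HGBconf} M.~Hong, A.~Garcia, and J.~Barrera, ``Joint distributed access point selection and power allocation in cognitive radio networks,'' in {\em Proc. IEEE INFOCOM}, 2011; arXiv:1102.2176.

\bibitem{HGBW} M.~Hong, A.~Garcia, J.~Barrera, and S.~G. Wilson, ``Joint access point selection and power allocation for uplink wireless networks,'' arXiv:1207.4393, 2012.

\bibitem{HG} M.~Hong and A.~Garcia, ``Mechanism design for base station association and resource allocation in downlink OFDMA network,'' arXiv:1204.6105, 2012.

\bibitem{MS} D.~Monderer and L.~S. Shapley, ``Potential games,'' {\em Games and Economic Behavior}, vol.~14, pp.~124--143, 1996.

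\bibitem{Young04} H.~P. Young, {\em Strategic Learning and Its Limits}, Oxford University Press, 2004.

\bibitem{MAS} J.~R. Marden, G.~Arslan, and J.~S. Shamma, ``Joint strategy fictitious play with inertia for potential games,'' {\em IEEE Transactions on Automatic Control}, vol.~54, no.~2, pp.~208--220, 2009.

\bibitem{HM} S.~Hart and A.~Mas-Colell, ``Stochastic uncoupled dynamics and Nash equilibrium,'' {\em Games and Economic Behavior}, vol.~57, pp.~286--303, 2006.

\bibitem{JLSW} A.~D. Jaggard, N.~Lutz, M.~Schapira, and R.~N. Wright, ``Dynamics at the boundary of game theory and distributed computing,'' arXiv:1509.02955, 2015.

\bibitem{Young93} H.~P. Young, ``The evolution of conventions,'' {\em Econometrica}, vol.~61, no.~1, pp.~57--84, 1993.

\bibitem{Alon} N.~Alon, H.~Attiya, S.~Dolev, S.~Dubois, M.~Gradinariu, and S.~Tixeuil, ``Practically stabilizing atomic memory,'' arXiv:1007.1802, 2010.

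\bibitem{BS} D.~Boneh and J.~Shaw, ``Collusion-secure fingerprinting for digital data,'' {\em IEEE Transactions on Information Theory}, vol.~44, no.~5, pp.~1897--1905, 1998.
\end{thebibliography}
\end{document}
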